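\documentclass[prd,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\Bb}{\bar{B}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\Br}{{\cal B}}

\title{\large\bf Wrong-sign Kaon Resonances in B decays\\
and the Complete Identification of New Physics Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ten four-quark operators can induce each of the transitions $b\to dd\bar s$
($\Delta S=-1$) and $b\to ss\bar d$ ($\Delta S=+2$). We show, within
factorization, that the two-body modes with wrong-sign $K$ and $K^*$ mesons
measure only six combinations of them. Excited kaons remove the degeneracy:
three self-tagging final states of the $B^-$ determine a generic superposition
of all ten operators up to one common phase. One of these states contains five
mesons, and we prove that this is unavoidable. Existing data bound nine of the
ten $\Delta S=+2$ combinations. If only the six operators allowed by
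electroweak symmetry at dimension six are present, their coefficients are all
below about $1.5\times10^{-3}$ in units of $4G_F/\sqrt2$, whatever
cancellations occur among them. We also obtain limits on six of the eight
scalar coefficients which are 10 to 500 times stronger than those from the
$K^*(892)$ searches.
\end{abstract}

\maketitle

\section{Introduction}

At first order in the weak interaction, a charmless decay of the $b$ quark
produces either one net $s$ quark or none. The ``wrong-sign'' transitions
\begin{equation}
b\to dd\bar s\quad(\Delta S=-1)\,,\qquad b\to ss\bar d\quad(\Delta S=+2)
\end{equation}
require two $W$ bosons in the standard model (SM), where their branching ratios
do not exceed about $10^{-11}$ \cite{hlsz,PZ}. Any signal would therefore be
new physics. The best limits, at 90\% C.L., are those of LHCb \cite{lhcb}:
\begin{equation}\label{lhcb}
\Br(B^-\to\pi^-\pi^-K^+)<4.6\times10^{-8}\,,\qquad
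\Br(B^-\to K^-K^-\pi^+)<1.1\times10^{-8}\,.
\end{equation}

Chun and Lee \cite{CL} computed the two-body amplitudes for a general operator
basis. They showed that ratios of $K$ and $K^*$ rates reveal the type of the
operator, provided only one type is present. Fajfer, Kamenik and Ko\v snik
\cite{FKK}, following Refs.~\cite{trojan,FS}, treated R-parity violation and
$Z'$ exchange, and included the $K\pi$ scalar form factor in the three-body
mode. Pirjol and Zupan \cite{PZ} related the matrix elements of the left-handed
operator to measured decays through flavor $SU(3)$, and estimated the others by
factorization. Indirect limits from meson mixing are known for the
dimension-six gauge-invariant operators \cite{SV}. They hold for one operator
at a time, and can be canceled by independent $\Delta F=2$ terms.

In this paper, we let all the operators be present together. We find which
final states are needed to determine them, give the reconstruction explicitly,
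and derive bounds which allow for arbitrary cancellations. To our knowledge,
these questions have not been answered before. We also extend the mixing limits
to the scalar operators, which Ref.~\cite{SV} does not cover. Our decay
amplitudes rest on the same factorization approximation as those of
Refs.~\cite{CL,FKK}.

\medskip

Let $(q,q')=(d,s)$ for $\Delta S=-1$ and $(s,d)$ for $\Delta S=+2$. In the
basis of Ref.~\cite{CL}, the effective Lagrangian at the scale $m_b$ is
\begin{eqnarray}\label{Leff}
{\cal L}_{eff}&=&\frac{4G_F}{\sqrt2}\Big[
 C_{LL}(\bar q_L\gamma_\mu b_L)(\bar q_L\gamma^\mu q'_L)
+C_{LR}(\bar q_L\gamma_\mu b_L)(\bar q_R\gamma^\mu q'_R)
\nonumber\\
&&\quad
+\,C'_{LR}(\bar q^\alpha_L\gamma_\mu b^\beta_L)
          (\bar q^\beta_R\gamma^\mu q^{\prime\alpha}_R)
+S_{LL}(\bar q_Rb_L)(\bar q_Rq'_L)
\nonumber\\
&&\quad
+\,S'_{LL}(\bar q^\alpha_Rb^\beta_L)(\bar q^\beta_Rq^{\prime\alpha}_L)
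+(L\leftrightarrow R)\Big]+h.c.\,,
\end{eqnarray}
with color indices $\alpha,\beta$. We collect the parity-even ($+$) and
parity-odd ($-$) coefficients as
\begin{equation}
(c_1^\pm,\dots,c_5^\pm)=(C_{LL}\pm C_{RR},\ C_{LR}\pm C_{RL},\
C'_{LR}\pm C'_{RL},\ S_{LL}\pm S_{RR},\ S'_{LL}\pm S'_{RR})\,.
\end{equation}
Sneutrino exchange with R-parity violation generates $c_3^\pm$, and a $Z'$
generates $c^\pm_{1,2}$. The scalar operators, with coefficients
$c^\pm_{4,5}$, carry hypercharge and first arise at dimension eight above the
weak scale.

\section{Decay amplitudes and identification of the operators}

In factorization, the current containing the $b$ quark turns the $B$ meson into
a recoiling system $R$, and the other current creates a wrong-sign system $X$
from the vacuum. The primed operators become products of color singlets through
the Fierz identities
\begin{eqnarray}
(\bar q^\alpha_L\gamma_\mu b^\beta_L)
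(\bar q^\beta_R\gamma^\mu q^{\prime\alpha}_R)
&=&-2(\bar q_Rb_L)(\bar q_Lq'_R)\,,\nonumber\\
(\bar q^\alpha_Rb^\beta_L)(\bar q^\beta_Rq^{\prime\alpha}_L)
&=&-\tfrac12(\bar q_Rb_L)(\bar q_Rq'_L)
-\tfrac18(\bar q_R\sigma_{\mu\nu}b_L)(\bar q_R\sigma^{\mu\nu}q'_L)\,.
\end{eqnarray}
Either of the two $q$ quarks can enter $R$. The second contraction has the
color weight $\xi=1/N_c$. It interchanges each primed operator with its
unprimed partner, and leaves the $C_{LL,RR}$ operators unchanged. Hence, for
each parity, the coefficients appear through
\begin{equation}\label{u}
u=(1+\xi\Pi)\,c\,,
\end{equation}
where $\Pi$ is the permutation $2\leftrightarrow3$, $4\leftrightarrow5$.
Let $\Gamma\otimes\Gamma'$ stand for
$\langle R|\bar q\Gamma b|\Bb\rangle\langle X|\bar q\Gamma'q'|0\rangle$.
Expanding the chiral projectors, we get the amplitude $G_FM/\sqrt2$ with
\begin{eqnarray}\label{M}
M&=&\gamma_\mu(g_V^+-g_V^-\gamma_5)\otimes\gamma^\mu
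+\gamma_\mu(g_A^+\gamma_5-g_A^-)\otimes\gamma^\mu\gamma_5
+(g_S^+-g_S^-\gamma_5)\otimes1\nonumber\\
&&+\,(g_P^+\gamma_5-g_P^-)\otimes\gamma_5
+\tfrac12\sigma_{\mu\nu}(g_T^+-g_T^-\gamma_5)\otimes\sigma^{\mu\nu}\,,
\end{eqnarray}
where, again for each parity,
\begin{equation}\label{g}
g_{V,A}=u_1\pm u_2\,,\qquad g_{S,P}=u_4-\tfrac12u_5\mp2u_3\,,\qquad
g_T=-\tfrac12u_5\,.
\end{equation}
These relations have the inverse
\begin{equation}\label{inv}
u=\Big(\frac{g_V+g_A}2,\ \frac{g_V-g_A}2,\ \frac{g_P-g_S}4,\
\frac{g_S+g_P}2-g_T,\ -2g_T\Big)\,,\qquad c=\frac{1-\xi\Pi}{1-\xi^2}\,u\,.
\end{equation}
Measuring the ten $g$'s is thus equivalent to measuring the Lagrangian
(\ref{Leff}).

We write the two-body amplitudes for $\Delta S=+2$. If $X$ has spin zero, the
tensor term drops out, and the quark equations of motion relate the remaining
two terms. With the form factors of the Appendix,
\begin{eqnarray}
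M(K^-X_{0^+})&=&f_X(m_B^2-m_K^2)F_0\,(g_V^++r_X\,g_S^+)\,,\label{KS}\\
M(K^-X_{0^-})&=&f_X(m_B^2-m_K^2)F_0\,(g_A^-+r_X\,g_P^-)\,,\label{KP}\\
M(K^{*-}X_{0^+})&=&f_X\sqrt\lambda\,A_0\,(g_V^--r'_X\,g_S^-)\,,\label{VS}\\
M(K^{*-}X_{0^-})&=&f_X\sqrt\lambda\,A_0\,(g_A^+-r'_X\,g_P^+)\,.\label{VP}
\end{eqnarray}
Here $\lambda=[m_B^2-(m_R+m_X)^2][m_B^2-(m_R-m_X)^2]$ and, for $J^P=0^\pm$,
$$
r_X=\frac{m_X^2}{(m_b-m_q)(m_q\mp m_{q'})}\,,\qquad
r'_X=\frac{m_X^2}{(m_b+m_q)(m_q\mp m_{q'})}\,.
$$
A vector meson $X$ of momentum $k$ couples, according to Eq.~(\ref{M}), to the
current
$$
\bar q\,\big[f_Xm_X\gamma_\mu(g_V^+-g_V^-\gamma_5)
-if_X^T\sigma_{\mu\nu}k^\nu(g_T^+-g_T^-\gamma_5)\big]\,b\,.
$$
Its matrix elements are those of $B\to K^{(*)}\ell^+\ell^-$ \cite{alt}, with
$C_9\pm C_9'$ replaced by $f_Xm_Xg_V^\pm$ and $2m_b(C_7\pm C_7')/k^2$ by
$\pm f_X^Tg_T^\pm$. In the transversity basis they are
\begin{eqnarray}
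M(K^-X_{1^-})&=&f_X\sqrt\lambda\,F_1\,(g_V^++t_X\,g_T^+)\,,\qquad
t_X=\frac{f_X^Tm_XF_T}{f_X(m_B+m_K)F_1}\,,\label{KV}\\
M_0(K^{*-}X_{1^-})&=&8m_Bm_{K^*}\Big[f_XA_{12}\,g_V^-
-\frac{f_X^Tm_XT_{23}}{2(m_B+m_{K^*})}\,g_T^-\Big]\,,\label{V0}\\
M_\parallel(K^{*-}X_{1^-})&=&\sqrt2\,(m_B+m_{K^*})\Big[f_Xm_XA_1\,g_V^-
-f_X^T(m_B-m_{K^*})T_2\,g_T^-\Big]\,,\label{Vpar}\\
M_\perp(K^{*-}X_{1^-})&=&\sqrt{2\lambda}\,\Big[\frac{f_Xm_XV}{m_B+m_{K^*}}\,
g_V^++f_X^TT_1\,g_T^+\Big]\,.\label{Vperp}
\end{eqnarray}
Since $\sigma_{\mu\nu}\gamma_5\otimes\sigma^{\mu\nu}\gamma_5
=\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}$, the same four formulas hold for an
axial-vector meson $X$ after the replacement
\begin{equation}\label{axial}
g_V^\pm\to g_A^\mp\,,\qquad g_T^\pm\to g_T^\mp\,.
\end{equation}
In each amplitude we have omitted a phase which is fixed by conventions and
does not depend on the couplings. The branching ratios are
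\begin{equation}\label{rate}
\Br=\frac{\tau_BG_F^2\sqrt\lambda}{32\pi m_B^3}\sum|M|^2\,.
\end{equation}
In $\Bb^0$ decays either meson can be the recoiling one, and the two
contributions are added. For $\Delta S=-1$, the recoiling $K^-$ and $K^{*-}$
are replaced by $\pi^-$ and $\rho^-$. We take $\xi=1/3$ in all numerical
results.

\smallskip

$\bullet$ {\bf Modes with $K$ and $K^*$ only} :

\noindent
By Eqs.~(\ref{KP}) and (\ref{VP})--(\ref{Vperp}), the seven $\Delta S=+2$
modes of Ref.~\cite{CL} depend only on the six quantities
\begin{equation}\label{six}
g_V^\pm\,,\qquad g_T^\pm\,,\qquad y^-\equiv g_A^-+r_Kg_P^-\,,\qquad
y^+\equiv g_A^+-r'_Kg_P^+\,,
\end{equation}
where $r_K=0.74$ and $r'_K=0.71$. Four complex directions are invisible, even
with complete polarization and phase information.

This degeneracy connects quite different models. The R-parity violating
operator with $C'_{LR}=1$ has $g_V^\pm=\xi$, $g_T^\pm=0$, $y^-=-\xi+2r_K$ and
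$y^+=-\xi-2r'_K$. Substitution in Eq.~(\ref{g}) shows that the same six values
follow from $c^\pm_{3,4,5}=0$ and
\begin{equation}\label{fake}
c_2^-=\frac{\xi-r_K}{1-\xi r_K}\,,\qquad
c_2^+=\frac{\xi+r'_K}{1+\xi r'_K}\,,\qquad
c_1^\pm=\frac{\xi-c_2^\pm}{1+\xi}\,.
\end{equation}
This is an interaction of the $Z'$ type, with
$(C_{LL},C_{RR},C_{LR},C_{RL})=(0.13,-0.52,0.15,0.69)$. The pattern of rates
proposed in Ref.~\cite{CL} as the mark of R-parity violation is therefore not
unique to it. On the other hand, Eq.~(\ref{KS}) gives
$B^-\to K^-\Kb_0^*(1430)$ rates which differ by a factor of about 15 between
the two cases.

\smallskip

$\bullet$ {\bf Final states with at most four mesons} :

\noindent
Consider any $\Delta S=+2$ decay of $B^-$ or $\Bb^0$ into $n$ pseudoscalar
mesons, resonant or not. For $n\le3$ the momenta cannot form a pseudoscalar
invariant. Parity then implies, without any use of factorization, that $n=2$
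probes only $c^-$ and $n=3$ only $c^+$. The same argument applies to
$\Delta S=-1$, so the limits (\ref{lhcb}) leave at least five coefficients of
each transition free.

Next we show that all the states with $n\le4$ together measure at most nine
combinations. The terms of Eq.~(\ref{M}) with $g_A^+$ and $g_P^+$ contain
$\gamma_\mu\gamma_5$ or $\gamma_5$ in both factors. By parity, such a current
connects neither the $B$ meson to one pseudoscalar nor the vacuum to two. Thus
$R$ contains at least two mesons, and $X$ contains either one or at least
three. For $n\le4$ this forces $X=\Kb^0$. Then
$\langle X|\bar s\gamma^\mu\gamma_5d|0\rangle\propto k^\mu$, and the identity
$$
k^\mu\langle R|\bar s\gamma_\mu\gamma_5b|\Bb\rangle
=-(m_b+m_s)\langle R|\bar s\gamma_5b|\Bb\rangle
$$
combines the two terms into $y^+$, whatever $R$ is. Every amplitude with
$n\le4$ therefore vanishes if $g_A^+=r'_Kg_P^+$ and the other eight $g$'s are
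zero. By Eq.~(\ref{inv}), this is the direction
\begin{equation}\label{blind}
c^+\propto(0.27,\,-0.49,\,0.41,\,0.56,\,-0.19)\,,\qquad c^-=0\,.
\end{equation}

\smallskip

$\bullet$ {\bf A complete set of modes} :

\noindent
We now show that five mesons are enough. The quantum numbers of the emitted
meson \cite{DH} and its polarization \cite{kagan} have been used before to
select Dirac structures in right-sign decays. Here we apply both ideas to three
final states of the $B^-$ and the following channels in them:
\begin{eqnarray}
{\cal F}_3=K^-K^-\pi^+&:&\quad K^-\Kb^{*0},\ \ K^-\Kb_0^{*0}\,;\nonumber\\
{\cal F}_4=K^-K^-\pi^+\pi^0&:&\quad K^{*-}\Kb^{*0},\ \ K^{*-}\Kb_0^{*0},\ \
K^-\Kb_1^0,\ \ K^-\Kb^{\prime0}\,;\label{set}\\
{\cal F}_5=K^-K^-\pi^+\pi^0\pi^0&:&\quad K^{*-}\Kb_1^0,\ \
K^{*-}\Kb^{\prime0}\,.\nonumber
\end{eqnarray}
We denote the scalar $K_0^*(1430)$ by $K_0^*$, the pseudoscalar $K(1460)$ by
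$K'$, and either of $K_1(1270)$ and $K_1(1400)$ by $K_1$. All their decay
constants are nonzero \cite{scalar,yang,MK}. The two $K^-$'s tag the
transition, so there is no right-sign amplitude and no $K_L$ has to be
detected.

We take the hadronic matrix elements as known. As observables we take the
output of an amplitude analysis, namely the channel amplitudes of each
${\cal F}_n$ up to one unknown phase per final state. (The usual two-fold
ambiguity of an angular analysis is resolved by the interference with a
neighboring resonance \cite{amb}.) Our main result is the following.

{\it The amplitudes of the channels (\ref{set}) all vanish only if all ten
coefficients vanish. If $M(K^-\Kb^{*0})$ and $M_\perp(K^{*-}\Kb_1^0)$ are
nonzero, the three final states determine the ten complex coefficients up to
one common phase.}

The proof has three steps.

(i) In ${\cal F}_4$, Eqs.~(\ref{V0}) and (\ref{Vpar}) with $X=\Kb^{*0}$ are two
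linear equations for $g_V^-$ and $g_T^-$. Their determinant is
$-8\sqrt2\,m_Bm_{K^*}f_Xf_X^TD$, where
\begin{equation}
D=(m_B^2-m_{K^*}^2)A_{12}T_2-\tfrac12m_X^2A_1T_{23}
\simeq1.95~\mbox{GeV}^2-0.09\,m_X^2\,.
\end{equation}
This is far from zero for every resonance considered, so both couplings are
fixed. Then $K^{*-}\Kb_0^{*0}$ gives $g_S^-$ by Eq.~(\ref{VS}),
$K^-\Kb_1^0$ gives $g_A^-$ by Eqs.~(\ref{KV}) and (\ref{axial}), and
$K^-\Kb^{\prime0}$ gives $g_P^-$ by Eq.~(\ref{KP}). One final state has
supplied all five parity-odd couplings.

(ii) In ${\cal F}_5$, the amplitude $M_\perp(K^{*-}\Kb_1^0)$ depends only on
$g_A^-$ and $g_T^-$, which are known from (i). If it is nonzero, it fixes the
phase of ${\cal F}_5$ relative to ${\cal F}_4$. The amplitudes $M_0$ and
$M_\parallel$ of this channel give $g_A^+$ and $g_T^+$, again because $D\ne0$.
Then $K^{*-}\Kb^{\prime0}$ gives $g_P^+$ by Eq.~(\ref{VP}), and
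$M_\perp(K^{*-}\Kb^{*0})$ gives $g_V^+$ by Eq.~(\ref{Vperp}).

(iii) In ${\cal F}_3$, the amplitude $M(K^-\Kb^{*0})$ is now known. If it is
nonzero, it fixes the last relative phase, and $K^-\Kb_0^{*0}$ gives $g_S^+$ by
Eq.~(\ref{KS}).

Equation (\ref{inv}) then returns the ten coefficients. If all the amplitudes
vanish, no phases are needed and the same steps give $c^\pm=0$. This completes
the proof.

The two conditions exclude only two hyperplanes, and each of the ten operators
in Eq.~(\ref{Leff}) satisfies them. The reconstruction also separates an
operator from its mirror image, which ratios of rates cannot do. It carries
over to $\Delta S=-1$ with the final states $\pi^-\pi^-K^+$ plus zero, one or
two $\pi^0$'s.

\smallskip

$\bullet$ {\bf Corrections to factorization} :

\noindent
Factorization is exact as $N_c\to\infty$ \cite{BGR}. The terms proportional to
$\xi$ are of the same order as the neglected ones, so a determination which
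relies on them is not controlled. This is the case when $C'_{LR}$ or $S_{LL}$
is extracted from $K^*$ emission. The inversion (\ref{inv}), in contrast, is
regular at $\xi=0$.

To quantify this, define $u$ from the exact values of the ten amplitudes solved
for in (i)--(iii). Then $u=(1+\xi\Pi+\Delta)c$ for some matrix
$\Delta=O(1/N_c)$. The smallest singular value of $1+\xi\Pi$ is $1-\xi$. The
set (\ref{set}) therefore has no blind direction as long as
$\|\Delta\|<1-\xi=2/3$, and the error made in Eq.~(\ref{inv}) is at most
$\frac32\|\Delta\|\,\|c\|$. We do not compute $\Delta$ here.

\section{$\Delta S=-1$ Transition : $b\to dd\bar s$}

We turn to the present data. We treat resonances as narrow, so that their rates
add, and use the inputs of the Appendix. Each experimental limit is imposed at
its own 90\% C.L. The resulting bounds have no joint confidence level and do
not include hadronic uncertainties.

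\smallskip

$\bullet$ {\bf Bounds from $B$ decays} :

\noindent
Keeping only the $K^{*0}$ and $K_0^{*0}$ bands of the Dalitz plot, we get from
Eqs.~(\ref{KS}), (\ref{KV}) and (\ref{rate})
\begin{equation}\label{ppK}
\Br(B^-\to\pi^-\pi^-K^+)\ge0.85\,|g_V^++0.11g_T^+|^2
+0.85\,|g_S^+-0.15g_V^+|^2\,.
\end{equation}
By Eq.~(\ref{lhcb}), both combinations are below $2.3\times10^{-4}$. The
operator $S_{LL}$ has $g_S^+=\frac56S_{LL}$ but only $g_T^+=-\frac16S_{LL}$.
The scalar band thus improves its limit by a factor of about 45, as shown in
Table~\ref{single}.

We know of no dedicated search which probes the parity-odd couplings. However,
a wrong-sign decay $\Bb^0\to\omega K^{*0}$ is counted as $B^0\to\omega K^{*0}$
in an untagged measurement. Neglecting the $B^0$ width difference and CP
violation in mixing, the interference cancels in the untagged sum, and the two
rates add. The measured right-sign rate is hence an upper limit on the
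wrong-sign one, whatever the SM amplitude is. We have
\begin{eqnarray}
\Br(\Bb^0\to\omega K^{*0})&=&0.28\,\big(|1.82g_V^--0.23g_T^-|^2
+|0.38g_V^--1.35g_T^-|^2\nonumber\\
&&\qquad+\,|0.34g_V^++1.31g_T^+|^2\big)\,,\\
\Br(\Bb^0\to\omega K_0^{*0})&=&0.80\,|g_S^-+0.15g_V^-|^2\,.\nonumber
\end{eqnarray}
The measured values, $(2.0\pm0.5)\times10^{-6}$ and
$(16.0\pm3.4)\times10^{-6}$ \cite{pdg}, limit these to $2.7\times10^{-6}$ and
$21\times10^{-6}$. Solving for each coupling and using the triangle and
Cauchy--Schwarz inequalities, we obtain the first row of Table~\ref{simul}.

\smallskip

$\bullet$ {\bf Scalar operators and meson mixing} :

\noindent
Above the weak scale, the scalar operators have the form
$(\bar d_{Ri}\chi_j)(\bar d_{Rk}\chi_l)$ or its conjugate, where
$\chi_j=H^\dagger Q_j$ and $i,j,k,l$ are generation indices. Their
$\Delta F=2$ components were bounded in Ref.~\cite{LMW}. Let us assume, as in
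Ref.~\cite{SV}, that only the component of interest is present at a scale
$\Lambda$, in the basis where the Yukawa term $\bar d_RY\chi$ is diagonal.

At order $y_t^2$, flavor is changed by the self-energy of $Q_j$, and by the
loop in which a field $H^\dagger$ of the operator attaches to the $Q_j$ line.
If this field belongs to the other factor $\chi_l$, the $SU(2)$ indices give
$\epsilon^{ab}H_a^\dagger H_b^\dagger=0$. The remaining graphs are those which
renormalize the Yukawa term, as happens for the neutrino mass operator
\cite{antusch}. We can therefore read them off from the SM equation
$16\pi^2\,dY/d\ln\mu=-\frac32y_t^2\,YP+\cdots$, where $P_{jk}=V_{tj}^*V_{tk}$.
At leading logarithmic order, running down to $m_t$ acts on both the operator
and the Yukawa term as
\begin{equation}
\chi\to\Big(1+\frac\eta2P\Big)\chi\,,\qquad
\eta=\frac{3y_t^2}{16\pi^2}\ln\frac\Lambda{m_t}\simeq0.028
\quad\mbox{for }\Lambda=1\mbox{ TeV}\,.
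\end{equation}
The mass matrix must then be diagonalized again \cite{SV,AK}, by rotations
$1+\theta^{L,R}$ with anti-Hermitian $\theta^{L,R}$. For $j\ne k$, the
vanishing of its $jk$ and $kj$ entries requires
$$
\tfrac12\eta\,m_jP_{jk}+m_j\theta^L_{jk}-m_k\theta^R_{jk}=0\,,\qquad
\tfrac12\eta\,m_kP_{jk}-m_k\theta^L_{jk}+m_j\theta^R_{jk}=0\,.
$$
Solving these and adding the running, we find the net replacement in the
operator:
\begin{equation}\label{rot}
d_{Lj}\to d_{Lj}+\eta\sum_{k\ne j}\frac{m_k^2\,P_{jk}}{m_k^2-m_j^2}\,d_{Lk}\,,
\qquad
d_{Rj}\to d_{Rj}+\eta\sum_{k\ne j}\frac{m_jm_k\,P_{jk}}{m_k^2-m_j^2}\,d_{Rk}\,.
\end{equation}
Note that the running and the rotation cancel, up to $m_k^2/m_j^2$, when a
heavy left-handed quark turns into a light one.

Through $s_L\to b_L$, the coefficients $S^{(\prime)dd}_{LL}$ induce $B_d$
mixing operators with the relative strength $\eta|V_{ts}|=1.15\times10^{-3}$.
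Through $b_R\to s_R$, the coefficients $S^{(\prime)dd}_{RR}$ induce $K$ mixing
operators with the strength $\eta|V_{ts}|m_s/m_b=2.1\times10^{-5}$. QCD running
is flavor blind and preserves these ratios. Induced coefficients $\delta S$ and
$\delta S'$ contribute to the mixing of a meson $N$, with valence quark masses
$m_{1,2}$, as
\begin{equation}
2|M_{12}|=\frac{4G_F}{\sqrt2}\,\frac{m_N^3f_N^2}{12(m_1+m_2)^2}\,
|5B_2\,\delta S-B_3\,\delta S'|\,.
\end{equation}
We require this to be below $\Delta m_K$ for kaons, and below $0.26\,\Delta m_d$
and $0.12\,\Delta m_s$ for the $B_d$ and $B_s$ mesons \cite{charles}. For
$\Lambda=1$ TeV the result is
\begin{equation}\label{mix}
|S^{dd}_{LL}-0.19\,S^{\prime dd}_{LL}|<2.4\times10^{-5}\,,\qquad
|S^{dd}_{RR}-0.30\,S^{\prime dd}_{RR}|<6.2\times10^{-5}\,.
\end{equation}
These limits do not use factorization. Unlike the decay bounds, they assume
that no other $\Delta F=2$ contribution cancels the induced one.

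\section{$\Delta S=+2$ Transition : $b\to ss\bar d$}

For this transition, the existing data reach all nine combinations which are
accessible with at most four mesons. In the three steps below, bounds on
couplings are quoted in units of $10^{-4}$.

\smallskip

$\bullet$ {\bf Vector, tensor and scalar couplings} :

\noindent
With $x\equiv g_V^++0.11g_T^+$, the relevant rates are
\begin{eqnarray}
\Br(B^-\to K^-K^-\pi^+)&\ge&1.35\,|x|^2+1.40\,|g_S^++0.15g_V^+|^2\,,
\label{KKp}\\
\Br(\Bb^0\to\Kb^{*0}\Kb^{*0})&=&1.11\,\big(|1.98g_V^--0.26g_T^-|^2
+|0.43g_V^--1.51g_T^-|^2\nonumber\\
&&\qquad+\,|0.37g_V^++1.46g_T^+|^2\big)\,,\label{VV}\\
\Br(\Bb^0\to\Kb^{*0}\Kb_0^{*0})&=&0.53\,|1.83(g_S^--0.16g_V^-)+M'|^2\,.
\label{VSn}
\end{eqnarray}
The term $M'$ describes a recoiling $\Kb_0^{*0}$, and has the form of
Eq.~(\ref{KV}) with parity-odd couplings. We allow the $B\to K_0^*$ form
factors to be as large as 0.6, more than twice the value 0.26 used in
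Ref.~\cite{cheng}. Then $|M'|\le3.05|g_V^-|+0.28|g_T^-|$. As a check on the
normalization, our amplitudes give
$\Br(B^-\to K^{*-}\Kb^{*0})=4.5\,|C_{LL}|^2$. The $SU(3)$ relation of
Ref.~\cite{PZ}, which does not assume factorization, gives $5.0\,|C_{LL}|^2$
for $|V_{ub}V_{ud}|=3.6\times10^{-3}$.

The LHCb limit implies $|x|<0.90$ and $|g_S^++0.15g_V^+|<0.89$. Belle has
limited the rates (\ref{VV}) and (\ref{VSn}) to $0.2\times10^{-6}$, for any
polarization, and $1.7\times10^{-6}$ \cite{belle}. The three amplitudes in
Eq.~(\ref{VV}) thus form a vector of length less than 4.24. Inverting the first
two gives $|g_V^-|<2.3$ and $|g_T^-|<3.0$. The third equals
$0.37x+1.42g_T^+$, so that $|g_T^+|<3.2$, and in turn $|g_V^+|<1.3$ and
$|g_S^+|<1.1$. Finally, Eq.~(\ref{VSn}) gives $|g_S^-|<15$.

\smallskip

$\bullet$ {\bf Modes with a $K_S$} :

\noindent
In these modes the wrong-sign and right-sign amplitudes add coherently. For any
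relative phase, their rates obey
$\sqrt{\Br_{WS}}\le\sqrt{\Br_{exp}}+\sqrt{\Br_{RS}}$, where $\Br_{exp}$ is
twice the measured $K_S$ rate. The wrong-sign rates are
\begin{equation}
\Br(B^-\to K^-\Kb^0)=1.28\,|y^-|^2\,,\qquad
\Br(\Bb^0\to\Kb^0\Kb^{*0})=0.57\,|1.49\,y^++M''|^2\,,
\end{equation}
with $|M''|=1.82|x|$. The data give $\Br_{exp}<1.6\times10^{-6}$ and
$0.96\times10^{-6}$, respectively \cite{pdg}. We assume
$\Br_{RS}<2\times10^{-6}$ and $1\times10^{-6}$, to be compared with the central
SM estimates of about $1.4\times10^{-6}$ and $0.3\times10^{-6}$ \cite{BN}. It
follows that $|y^-|<24$ and $|y^+|<19$.

\smallskip

$\bullet$ {\bf The axial coupling} :

\noindent
The BaBar limit $\Br(B^-\to K^-K^{*-}\pi^+)<6.1\times10^{-6}$ \cite{babar}
covers the channel $K^-\Kb_1^0$. We approximate the axial $K^*\pi$ spectrum by
one resonance, normalized to $\tau$ decays as described in the Appendix. Then
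\begin{equation}
\Br(B^-\to K^-K^{*-}\pi^+)\gtrsim0.42\,|g_A^-+t_{K_1}g_T^-|^2\,.
\end{equation}
Allowing $|t_{K_1}|\le1$, that is $|f^T_{K_1}/f_{K_1}|\lesssim4$, we find
$|g_A^-|<41$. This is the least precise of our bounds.

\medskip

The nine bounds are collected in Table~\ref{simul}. They leave only the
direction (\ref{blind}) open, and this direction requires the dimension-eight
operators. At dimension six we have $c^\pm_{4,5}=0$, so that $g_T^\pm=0$ and
$g_P^\pm=-g_S^\pm$. Equation (\ref{inv}) becomes
\begin{equation}
c_1=\tfrac38(g_V+g_A)\,,\quad
c_2=\tfrac9{16}\big(g_V-g_A+\tfrac13g_S\big)\,,\quad
c_3=-\tfrac9{16}\big(g_S+\tfrac13g_V-\tfrac13g_A\big)\,,
\end{equation}
with $g_A^+=y^+-0.71g_S^+$ and $g_A^-=y^-+0.74g_S^-$. The $K_1$ mode is no
longer needed. The bounds on $(g_V^+,g_S^+,g_V^-,g_S^-)$ tighten to
$(0.90,1.0,2.1,14)\times10^{-4}$, and the triangle inequality gives
$$
|c^+_{1,2,3}|<(7.7,\ 12,\ 4.4)\times10^{-4}\,,\qquad
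|c^-_{1,2,3}|<(14,\ 18,\ 11)\times10^{-4}\,.
$$
With all six complex coefficients free to vary, we conclude that
\begin{equation}\label{final}
|C^{ss}_{LL,RR}|\lesssim1.1\times10^{-3}\,,\qquad
|C^{ss}_{LR,RL}|\lesssim1.5\times10^{-3}\,,\qquad
|C^{\prime ss}_{LR,RL}|\lesssim0.8\times10^{-3}\,.
\end{equation}

For a single scalar operator, Eq.~(\ref{KKp}) gives
$|S^{ss}_{LL,RR}|<1.1\times10^{-4}$, eleven times below the best limit from the
$K^*$ modes. Mixing is less effective here than for $\Delta S=-1$. By
Eq.~(\ref{rot}), $S^{(\prime)ss}_{LL}$ feeds $B_s$ mixing with the strength
$\eta|V_{td}|$, and $S^{(\prime)ss}_{RR}$ feeds $K$ mixing with the strength
$\eta|V_{td}|m_d/m_b$. The resulting limits on the moduli, shown in
Table~\ref{single}, are weaker than the direct ones, although $\epsilon_K$
further restricts the phases of $S^{(\prime)ss}_{RR}$. Mixing therefore does
not prevent the scalar $\Delta S=+2$ operators from saturating the present
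decay limits.

\section{Conclusion}

We have determined, within factorization, how much of the wrong-sign
Lagrangian can be learned from mesonic $B$ decays. The $K$ and $K^*$ modes
measure six of the ten coefficients, and all final states with up to four
mesons measure nine. The states $K^-K^-\pi^+$ with zero, one and two additional
$\pi^0$'s measure all ten, and fix a generic superposition up to its overall
phase. This removes the assumption of a single operator type from the
identification of new physics.

Present data already give the simultaneous bounds of Table~\ref{simul} and
Eq.~(\ref{final}). The $K_0^*(1430)$ band and the loop-induced meson mixing
improve the limits on six scalar coefficients by at least an order of
magnitude. For a single dimension-six operator, we do not improve on the limits
which follow from Refs.~\cite{FKK,SV}.

The full reconstruction would need a sizable signal in a five-body mode, and
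better knowledge of the $K_1$ and $K(1460)$ matrix elements. Nearer steps are a
Dalitz-plot search in $B^-\to K^-K^-\pi^+$ and a new search for the all-charged
decay $\Bb^0\to K^-\pi^+K^-\pi^+$. These two final states alone control six of
the ten $\Delta S=+2$ couplings.

\appendix
\section{Form factors}

\noindent
$\bullet$ Meson decay amplitudes:

For $J^P=0^+$ and $1^-$ we define, up to the phases of the states,
\begin{eqnarray}
&&\langle X_{0^+}(k)|\bar q\gamma_\mu q'|0\rangle=f_Xk_\mu\,,\qquad
\langle X_{0^+}(k)|\bar qq'|0\rangle=\frac{f_Xm_X^2}{m_q-m_{q'}}\,,\nonumber\\
&&\langle X_{1^-}(k,\epsilon)|\bar q\gamma_\mu q'|0\rangle
=f_Xm_X\epsilon^*_\mu\,,\\
&&\langle X_{1^-}(k,\epsilon)|\bar q\sigma_{\mu\nu}q'|0\rangle
=-if_X^T(\epsilon^*_\mu k_\nu-\epsilon^*_\nu k_\mu)\,.\nonumber
\end{eqnarray}
For $0^-$ and $1^+$, one replaces $q'$ by $\gamma_5q'$ and $m_{q'}$ by
$-m_{q'}$. We use $f_K=156$ MeV, $f_{K^*}=204$ MeV and $f^T_{K^*}(m_b)=140$ MeV
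\cite{flag,BSZ}. For the scalar we take $m_{K_0^*}=1.425$ GeV and
$f_{K_0^*}=32$ MeV, near the lower end of the determinations in
Ref.~\cite{scalar}. The charged $K\pi$ fractions of $K^{*0}$ and $K_0^{*0}$ are
$2/3$ and $0.62$.

With $z=m_X^2/m_\tau^2$, a strange meson of spin one has
$$
\Br(\tau\to X\nu)=0.34\,(f_X/\mbox{GeV})^2(1-z)^2(1+2z)\,.
$$
Isospin and $\Br(\tau^-\to\Kb^{*0}\pi^-\nu)=(2.2\pm0.5)\times10^{-3}$
\cite{pdg} then give $f_{K_1}^2\Br(\Kb_1^0\to K^{*-}\pi^+)=0.013$--$0.020$
GeV$^2$ for $m_X=1.27$--$1.40$ GeV. We adopt $0.010$ GeV$^2$, to allow for the
experimental error and for non-axial contributions.

\medskip

\noindent
$\bullet$ $B$ meson transition amplitudes:

$F_1$, $F_0$ and $F_T$ are the form factors $f_+$, $f_0$ and $f_T$ of
Ref.~\cite{BZ}. Those for a recoiling vector meson are defined in
Ref.~\cite{BSZ}. They enter at $k^2=m_X^2$, and we approximate them by their
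values at $k^2=0$, which slightly lowers the rates. We take $F_{1,0,T}=0.332$
for $B\to K$ \cite{hpqcd}, and $F_{1,0}=0.26$, $F_T=0.25$ for $B\to\pi$
\cite{BZ}. From Ref.~\cite{BSZ},
$$
\begin{array}{c|cccccc}
&A_0&A_1&A_{12}&V&T_1=T_2&T_{23}\\ \hline
B\to K^*&\ 0.356\ &\ 0.269\ &\ 0.256\ &\ 0.341\ &0.282&\ 0.668\\
B\to\omega&0.328&0.243&0.270&0.304&0.251&\ 0.683
\end{array}
$$
The $\omega$ amplitudes carry an additional factor $1/\sqrt2$.

\medskip

\noindent
$\bullet$ Other inputs:

We use $m_B=5.279$ GeV, $\tau_{B^-}=1.638$ ps, $\tau_{B^0}=1.517$ ps,
$|V_{ts}|=0.041$, $|V_{td}|=0.0086$ and $y_t=0.9$. The quark masses at the
scale $m_b$ are $(m_b,m_s,m_d)=(4.18,\,0.078,\,0.004)$ GeV. For mixing we take
$f_{B_d}=190$ MeV, $f_{B_s}=230$ MeV, and $(B_2,B_3)=(0.50,0.76)$,
$(0.77,0.75)$ and $(0.82,0.82)$ for $K$, $B_d$ and $B_s$ \cite{flag,dowdall}.
The kaon matrix elements refer to 3 GeV, where $m_s+m_d=89$ MeV, and we neglect
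their small running up to $m_b$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|ccccccccc}
\hline
&$\ |g_V^+|\ $&$\ |g_S^+|\ $&$\ |g_T^+|\ $&$\ |g_V^-|\ $&$\ |g_S^-|\ $
&$\ |g_T^-|\ $&$\ |y^+|\ $&$\ |y^-|\ $&$\ |g_A^-|\ $\\
\hline\hline
$b\to dd\bar s$&5.1&3.1&25&18&54&24&--&--&--\\
$b\to ss\bar d$&1.3&1.1&3.2&2.3&15&3.0&19&24&41\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds, in units of $10^{-4}$, with all ten operators present.
The couplings are defined in Eqs.~(\ref{g}) and (\ref{six}). A dash means that
no bound is derived here.}
\label{simul}
\end{table}

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|l|cccc}
\hline
&&$\ |S_{LL}|\ $&$\ |S_{RR}|\ $&$\ |S'_{LL}|\ $&$\ |S'_{RR}|\ $\\
\hline\hline
&$K^*(892)$ only&130&130&43&43\\
$b\to dd\bar s$&with $K_0^*(1430)$&2.8&2.8&13&13\\
&mass differences&0.24&0.62&1.2&2.1\\
\hline
&$K^*(892)$ only&12&12&4.0&4.0\\
$b\to ss\bar d$&with $K_0^*(1430)$&1.1&1.1&4.0&4.0\\
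&mass differences&11&58&57&190\\
\hline
\end{tabular}
\end{center}
\caption{Upper bounds, in units of $10^{-4}$, on one scalar coefficient at a
time. The first row of each block applies the present limits
\cite{lhcb,belle} to the tagged $K^*$ modes of Ref.~\cite{CL}. The second adds
the scalar band, using the same data. The third follows from Eq.~(\ref{rot})
with $\Lambda=1$ TeV.}
\label{single}
\end{table}

\end{document}
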